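\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Def}{Definition}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\newcommand{\git}{/\!\!/}
\newcommand{\op}{\textnormal{op}}
\newcommand{\coinv}{\textnormal{coinv}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}_{\mathcal{A}}}
\newcommand{\MM}{\mathcal{M}_{\mathcal{A}}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\EE}{\mathfrak{Ext}}
\newcommand{\LL}{\mathfrak{L}}
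\newcommand{\CC}{\mathfrak{C}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\tr}{\mathsf{t}}

\begin{document}

\title{Green's theorem for Hall modules of abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hall module of a finitary abelian category with duality is a module and a comodule over the Hall algebra. We determine how these two structures interact for every hereditary category, with no assumption of linearity and no assumption on the prime $2$. The answer is a twisted Yetter--Drinfeld condition, corrected by Wu classes. The uncorrected condition holds if and only if every extension of a non-degenerate form is the orthogonal of an isotropic subobject. When $2$ is invertible, this is equivalent to the category being hereditary. The condition also holds for even forms in any hereditary category, for quivers over every finite field and for linking forms on finite abelian groups. It fails, for every choice of twist, for symmetric forms on representations of $\mathbb{Z}$ over $\mathbb{F}_2$.
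\end{abstract}

\maketitle

\section*{Introduction}

Let $\A$ be a finitary abelian category. Counting short exact sequences in $\A$ defines a product and a coproduct on the Hall algebra $\HH$. Green proved that these form a twisted bialgebra when $\A$ is hereditary \cite{green}, \cite[Theorem 1.9]{schiffmann}. This result underlies the relation between Hall algebras and quantum groups, as well as the structure theorem of Sevenhant and Van den Bergh \cite{svdb}. If $\A$ has a duality $P$, then counting isotropic subobjects of non-degenerate forms defines the Hall module $\MM$, which carries an action $\star$ and a coaction $\rho$ of $\HH$ \cite{young2016}. The problem of finding the analogue of Green's theorem for $\MM$ is raised in \cite{young2018}.

Several cases of this problem have been studied. For quivers over finite fields of odd order, Young computed the commutation relations between the action and coaction of the vertex simple representations \cite[\S 3]{young2016}; see also \cite{enomoto}. In \cite{young2018} he obtained a condition of Yetter--Drinfeld type over $\mathbb{F}_1$ and for constructible functions, after replacing the coproduct and coaction with degenerate versions which see only split sequences. Formulas of the same shape occur for representations of classical groups \cite{vanleeuwen}, \cite{tadic} and for cohomological Hall modules \cite{dl}. The closest recent result is the Mackey formula of Bu and Hennecart \cite{bh} for sheaves on smooth stacks with good or adequate moduli spaces. Stacks of symmetric quiver representations in odd characteristic are of this kind, so that case of our formula should also follow from \cite{bh} by taking traces of Frobenius. The argument of \cite{bh} requires a smooth moduli stack, and an abstract finitary category does not come with one.

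In this paper we solve the problem for all finitary hereditary abelian categories with duality, using the full Hall coproduct and coaction. Theorem \ref{thm:full} is an exact formula for $\rho(u \star \xi)$ in this generality. Theorem \ref{thm:YD} determines, among all finitary abelian categories with duality, those for which
\[
\rho(u \star \xi) = \sum c \cdot u_{(1)} \, \xi_{(-1)} \, P(u_{(3)}) \otimes u_{(2)} \star \xi_{(0)},
\]
where $c$ is an explicit Euler form factor. They are the hereditary categories for which $\Ext^1(-,\WW)$ vanishes on $\A$. Here $\WW$ is the sheaf in which the Wu classes of forms take their values. In particular, if $2$ is invertible, then the displayed identity holds if and only if $\A$ is hereditary. For even forms the same equivalence holds with no assumption on $2$. For general symmetric forms the expected theorem is false: Proposition \ref{prop:counter} gives a hereditary category in which no choice of $c$ works.

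As an application, we decompose $\MM$ into simple pieces and give a presentation of each (Theorem \ref{thm:decomp}). We also show that, over $\mathbb{F}_q$ with $q$ odd, our identity reduces modulo $(q-1)/2$ to the degenerate identity of \cite{young2018}. We treat only abelian categories; exact categories, such as vector bundles on a curve, are not covered.

\section{Forms in abelian categories}

\subsection{Form structures}

Throughout, $\A$ is an essentially small abelian category with duality $(P,\Theta)$. Thus $P: \A^{\op} \rightarrow \A$ is a functor and $\Theta: \textnormal{id} \Rightarrow P^2$ is an isomorphism with $P(\Theta_A) \Theta_{PA} = \textnormal{id}_{PA}$. Being an anti-equivalence, $P$ is additive and exact. We regard a morphism $b: A \rightarrow PB$ as a pairing between $A$ and $B$, with transpose $b^{\dagger} = P(b) \Theta_B$. Morphisms and subobjects will often be described using generalized elements. We call $\A$ hereditary if its Yoneda groups $\Ext^2$ vanish. In that case $\Ext^1$ is right exact in each variable.

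In order to treat symmetric, even and quadratic forms together, we use Schlichting's axioms.

\begin{Def}[\cite{schlichting}]
A form structure on $\A$ is a functor $\Q$ from $\A^{\op}$ to abelian groups, together with natural homomorphisms
\[
\Hom(A,PA) \xrightarrow{\tr} \Q(A) \xrightarrow{\psi} \Hom(A,PA),
\]
such that
\begin{enumerate}[label=(\roman*)]
\item $\psi(\omega)^{\dagger} = \psi(\omega)$, $\tr(b^{\dagger}) = \tr(b)$ and $\psi(\tr(b)) = b + b^{\dagger}$,
\item $(f+g)^* \omega = f^* \omega + g^* \omega + \tr(P(g) \psi(\omega) f)$, and
\item for each $K \subset A$, pullback identifies $\Q(A/K)$ with the group of those $\omega \in \Q(A)$ for which $\omega|_K = 0$ and $\psi(\omega): A \rightarrow PA$ vanishes on $K$.
\end{enumerate}
\end{Def}

Elements of $\Q(A)$ are called forms on $A$. By (iii), two forms are equal if their pullbacks along an epimorphism are equal. By (ii), a form on $A \oplus B$ is the same as a triple $[\omega,b,\omega']$, consisting of forms on $A$ and $B$ and a pairing $b: A \rightarrow PB$. A form $\omega \in \Q(A)$ is called \emph{even} if $p^* \omega \in \im \tr$ for some epimorphism $p: A' \twoheadrightarrow A$.

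\begin{Ex}
\begin{enumerate}[label=(\roman*)]
\item The symmetric forms $\Q(A) = \{b \mid b = b^{\dagger}\}$, with $\psi$ the inclusion and $\tr(b) = b + b^{\dagger}$, are a form structure. This is the setting of \cite{young2016}, \cite{young2018}. If $2$ is invertible in $\A$, then every symmetric form is even, since $b = \tr(b/2)$.
\item Epimorphisms are stable under composition and base change. Hence the even forms of any form structure are again a form structure, all of whose forms are even.
\item Quadratic forms on finite dimensional vector spaces over any field are a form structure with $\tr$ surjective.
\end{enumerate}
\end{Ex}

Fix a form structure. A \emph{space} is an object $N$ with a form $\omega_N$ for which $\psi_N = \psi(\omega_N)$ is invertible. Any form $(A,\omega)$ embeds in a space, namely $(A \oplus PA, [\omega, \Theta_A, 0])$. For $\omega = 0$ this is the hyperbolic space $H(A)$.

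The orthogonal of a subobject $U$ of a space $N$ is $U^{\perp} = \ker(N \rightarrow PU)$. The operation $\perp$ is an order reversing involution, and $N/U^{\perp} \simeq PU$. We call $U$ isotropic if $\omega_N|_U = 0$. By (iii), the form $\omega_N|_{U^{\perp}}$ then descends to $N \git U = U^{\perp}/U$ and makes it a space. Reduction is transitive: isotropic subobjects $U' \supset U$ of $N$ correspond to isotropic subobjects of $N \git U$, and $(N \git U) \git (U'/U) = N \git U'$; compare \cite[\S\S 5,6]{qss}. A \emph{symmetric conflation} $U \rightarrowtail N \dashrightarrow M$ is an isotropic monomorphism $U \rightarrowtail N$ together with an isometry $N \git U \rightarrow M$.

From now on $\A$ is assumed to be \emph{finitary}, meaning that all groups $\Hom(A,B)$, $\Ext^1(A,B)$ and $\Q(A)$ are finite. For symmetric or even symmetric forms the last condition follows from the first.

\subsection{Groupoids of extensions}

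The cardinality of a finite groupoid is $|\mathfrak{G}| = \sum_{[g]} |\Aut g|^{-1}$. The fibre $\mathfrak{G}_h$ of a functor $F: \mathfrak{G} \rightarrow \mathfrak{H}$ will always mean the groupoid of pairs $(g, F(g) \xrightarrow{\sim} h)$. We have $|\mathfrak{G}| = \sum_{[h]} |\mathfrak{G}_h| \, |\Aut h|^{-1}$.

The groupoid $\EE(A,B)$ of extensions $B \rightarrowtail E \twoheadrightarrow A$ has cardinality
\[
\varepsilon(A,B) = \frac{|\Ext^1(A,B)|}{|\Hom(A,B)|}.
\]

\begin{Lem}
\label{lem:linear}
Let $S \subset A$. Each non-empty fibre of the restriction functor $\EE(A,B) \rightarrow \EE(S,B)$ has cardinality $\varepsilon(A/S,B)$. Consequently
\[
\varepsilon(A,B) \leq \varepsilon(S,B) \, \varepsilon(A/S,B).
\]
If $\A$ is hereditary, then no fibre is empty and equality holds.
\end{Lem}

\begin{proof}
Let $K$ be the kernel of $\Ext^1(A,B) \rightarrow \Ext^1(S,B)$. The classes which occur in a non-empty fibre form a coset of $K$, and each contributes $|\Hom(S,B)|/|\Hom(A,B)|$ to its cardinality. Now use the exact sequence
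\[
0 \rightarrow \Hom(A/S,B) \rightarrow \Hom(A,B) \rightarrow \Hom(S,B) \rightarrow \Ext^1(A/S,B) \rightarrow K \rightarrow 0.
\]
In the hereditary case the restriction map on $\Ext^1$ is surjective.
\end{proof}

\subsection{Completions}

\begin{Def}
Let $M$ be a space and $Z \rightarrowtail E \xrightarrow{\pi} M$ an extension. A completion of $E$ is a space $N$ with a monomorphism $E \rightarrowtail N$ such that $\omega_N|_E = \pi^* \omega_M$ and $E^{\perp} = Z$. We call $\A$ unobstructed if every extension of a space has a completion.
\end{Def}

Completions, and isometries which are the identity on $E$, form a groupoid $\LL(E)$. A symmetric conflation $Z \rightarrowtail N \dashrightarrow M$ amounts to an extension $E = Z^{\perp}$ of $M$ by $Z$ together with a completion. A completion is an extension of $PZ$ by $E$, so $\LL(E)$ is finite. For the same reason, a form preserving morphism of completions which is the identity on $E$ is invertible. For $M = 0$ we obtain the groupoid $\LL(Z)$ of spaces containing $Z$ as a Lagrangian. It contains $H(Z)$, so that
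\[
e(Z) = |\LL(Z)|
\]
is a positive rational number.

Completions are self-dual versions of Grothendieck's \emph{extensions panach\'{e}es} \cite{sga}. Torsor structures like the one below appear, with $2$ invertible, in \cite{bertrand}, \cite[\S 2.3]{young2016} and \cite{bu}. Our proof does not divide by $2$.

\begin{Lem}
\label{lem:torsor}
Suppose that $E$ has a completion.
\begin{enumerate}[label=(\roman*)]
\item The groupoids $\LL(E)$ and $\LL(Z)$ are equivalent.
\item Let $V \subset E$ be such that $V \cap Z = 0$ and $\pi(V)$ is isotropic. Consider the extension $E_V = \pi^{-1}(\pi(V)^{\perp})/V$ of $M \git \pi(V)$ by $Z$. Then $N \mapsto N \git V$ is an equivalence $\LL(E) \rightarrow \LL(E_V)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix $N_0 \in \LL(E)$ and let $\overline{N}_0 = (N_0, -\omega_{N_0})$. For $L \in \LL(Z)$ and $N \in \LL(E)$, put
\begin{align*}
L + N_0 &= (L \oplus N_0) \git \{(z,-z) \mid z \in Z\}, \\
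N - N_0 &= (N \oplus \overline{N}_0) \git \{(x,x) \mid x \in E\}.
\end{align*}
The orthogonals of the two isotropic subobjects are $L \times_{PZ} N_0$ and $N \times_{PE} N_0$, respectively. We write square brackets for classes in the reductions.

Embed $E$ in $L + N_0$ by $x \mapsto [0,x]$. If $[l,n_0]$ is orthogonal to $E$, then $n_0 \in Z$, hence $l \in Z$, and so $[l,n_0] \in Z$. Thus $L + N_0 \in \LL(E)$. Embed $Z$ in $N - N_0$ by $z \mapsto [z,0]$. If $[n,n_0]$ is orthogonal to $Z$, then $n, n_0 \in E$ and $n - n_0 \in Z$. Thus $N - N_0 \in \LL(Z)$.

Consider the morphisms
\begin{align*}
N \times_{PE} N_0 &\rightarrow (N - N_0) + N_0, & (n,n_0) &\mapsto [[n,n_0],n_0], \\
L \times_{PZ} N_0 &\rightarrow (L + N_0) - N_0, & (l,n_0) &\mapsto [[l,n_0],n_0].
\end{align*}
The first vanishes on $0 \oplus Z$, because $[0,z] = [-z,0]$ in $N - N_0$. The second vanishes on $0 \oplus E$. These are the kernels of the epimorphisms to $N$ and $L$, so the morphisms descend to $N$ and $L$. They preserve forms, since the two contributions of $\omega_{N_0}$ cancel, and they are the identity on $E$ and $Z$, respectively. They are therefore natural isomorphisms, which proves (i).

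For (ii), note that $V$ is isotropic in any completion $N$ and that the orthogonal of $Z$ in $N \git V$ is $(E \cap V^{\perp})/V = E_V$. So the functor is defined. Transitivity of reduction gives natural isomorphisms $(L + N_0) \git V \simeq L + (N_0 \git V)$ in $\LL(E_V)$. The functor therefore intertwines two of the equivalences constructed in (i).
\end{proof}

Let $A \subset B$. We say that $\omega \in \Q(A)$ \emph{extends locally} to $B$ if there is an epimorphism $p: F \twoheadrightarrow B$ and a form on $F$ whose restriction to $p^{-1}(A)$ is the pullback of $\omega$. Dualizing an extension $E$ as above gives an extension
\[
M \xrightarrow{P(\pi) \psi_M} PE \twoheadrightarrow PZ.
\]
Denote its class by $\eta_E$. Then $[E] \mapsto \eta_E$ is an isomorphism $\Ext^1(M,Z) \rightarrow \Ext^1(PZ,M)$.

\begin{Lem}
\label{lem:local}
The extension $E$ has a completion if and only if $\omega_M$ extends locally to $PE$.
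\end{Lem}

\begin{proof}
If $N$ is a completion, then $N \twoheadrightarrow PE$ and $\omega_N$ are a local extension.

Conversely, let $p: F \twoheadrightarrow PE$ and $\omega \in \Q(F)$ be a local extension. Write $p_1: F_1 \rightarrow M$ for the restriction of $p$ to $F_1 = p^{-1}(M)$. Give $G = F \oplus E$ the form $\Omega = [\omega, p, \pi^* \omega_M]$. Its restriction to $F_1 \oplus E$ is the pullback of $\omega_M$ along $(p_1,\pi): F_1 \oplus E \rightarrow M$. Let $K$ be the orthogonal of $E$ in $G$, that is, the kernel of
\[
G \rightarrow PE, \qquad (y,x) \mapsto p(y) + P(\pi) \psi_M \pi(x).
\]
Then $K = \ker(p_1,\pi)$. Hence $\Omega|_K = 0$ and $K$ is orthogonal to $F_1 \oplus E$.

Put $I = \ker \psi(\Omega) \subset K$. The form $\Omega$ descends to $N = G/I$. The morphism $\psi_N$ is monic and equal to its transpose, hence invertible. Since $p^{\dagger}: E \rightarrow PF$ is monic, $E$ embeds in $N$. Finally, $\psi(\Omega)$ maps $K$ into the annihilator $P(F/F_1) \simeq P^2 Z$ of $F_1 \oplus E$, and maps $Z \subset K$ isomorphically onto it. Hence $K = I \oplus Z$, so that $E^{\perp} = Z$ in $N$.
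\end{proof}

\begin{Lem}
\label{lem:hered}
\begin{enumerate}[label=(\roman*)]
\item If $\A$ is unobstructed, then $\A$ is hereditary.
\item If $\A$ is hereditary and $A \subset B$, then every even form on $A$ extends locally to $B$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $N$ completes $E$, then $E$ is the restriction to $M \subset PE$ of the extension $Z \rightarrowtail N \twoheadrightarrow PE$. So the Yoneda product $[E] \cdot \eta_E \in \Ext^2(PZ,Z)$ vanishes. Given extensions $B \rightarrowtail E_1 \twoheadrightarrow A$ and $C \rightarrowtail E_2 \twoheadrightarrow B$, apply this to the extension $E = E_2 \oplus PE_1$ of $H(B)$ by $C \oplus PA$. Under $\Theta$, the component of $[E] \cdot \eta_E$ in $\Ext^2(P^2A,C)$ is $[E_2] \cdot [E_1]$. Every element of $\Ext^2(A,C)$ is such a product, which proves (i).

For (ii), let $i: A \rightarrowtail B$ be the inclusion. Since restriction is surjective on $\Ext^1$, every epimorphism onto $A$ is the base change of an epimorphism onto $B$. We may therefore assume that the form is $\tr(b)$, with $b: A \rightarrow PA$.

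Pull back the epimorphism $P(i)$ along $b$ and use the same fact again. This gives an epimorphism $p': B' \twoheadrightarrow B$ and a morphism $b': A' \rightarrow PB$, where $A' = p'^{-1}(A)$, such that $P(i) b' = b p'|_{A'}$. Next, push out $A' \rightarrowtail B'$ along $b'$. The resulting monomorphism out of $PB$ can be written as $P(p'')$ for an epimorphism $p'': B'' \twoheadrightarrow B$. We obtain $b'': B' \rightarrow PB''$ with $b''|_{A'} = P(p'') b'$. Let $F = B' \times_B B''$ and let $\tilde{b}: F \rightarrow PF$ be the pullback of the pairing $b''$ along the two projections. By the two identities just stated, the restriction of $\tilde{b}$ to the preimage of $A$ is the pullback of $b$. Hence $\tr(\tilde{b})$ is a local extension.
\end{proof}

\subsection{Wu classes}

Let $\widehat{\A}$ be the category of left exact additive functors from $\A^{\op}$ to abelian groups. These are the additive sheaves for the topology whose covers are epimorphisms. We use the following standard facts \cite[Ch.~II]{gabriel}, \cite[Appendix A]{buhler}. The category $\widehat{\A}$ is abelian, and the Yoneda embedding $\A \rightarrow \widehat{\A}$ is exact and fully faithful. Every additive functor $G$ has a sheafification $G \rightarrow G^{\#}$. A section of $G$ vanishes in $G^{\#}$ if and only if it vanishes on some cover, and every section of $G^{\#}$ lifts to $G$ on some cover. Sections lift along epimorphisms of $\widehat{\A}$ after passing to a cover.

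By axiom (ii), the functor $\Q/\im \tr$ is additive. Define
\[
\WW = (\Q/\im \tr)^{\#} \in \widehat{\A}.
\]
This is an elementary counterpart of the linear part of a Poincar\'{e} structure \cite{calmes}. The image of $\omega \in \Q(A)$ in $\WW(A)$ is a morphism $w_{\omega}: A \rightarrow \WW$, which we call the \emph{Wu class} of $\omega$. It is additive in $\omega$, satisfies $w_{f^* \omega} = w_{\omega} f$, and vanishes precisely when $\omega$ is even. In particular, $\WW = 0$ if all forms are even. We write $w_N$ for the Wu class of a space $N$. If $U \subset N$ is isotropic, then
\begin{equation}
\label{eq:wuRed}
w_N|_{U^{\perp}} = \big( U^{\perp} \twoheadrightarrow N \git U \xrightarrow{w_{N \git U}} \WW \big).
\end{equation}
Extension groups with values in $\WW$ are taken in $\widehat{\A}$.

\begin{Prop}
\label{prop:wu}
Let $\A$ be hereditary. An extension $E$ of a space $M$ by $Z$ has a completion if and only if $w_{M*} \eta_E = 0$ in $\Ext^1(PZ,\WW)$.
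\end{Prop}

\begin{proof}
The class $w_{M*} \eta_E$ vanishes if and only if $w_M$ extends to $PE$. We use Lemma \ref{lem:local} and its notation. If $(p,\omega)$ is a local extension of $\omega_M$, then $w_{\omega}$ restricts to $w_M p_1$ on $F_1$. It therefore vanishes on $\ker p$ and descends to an extension of $w_M$.

Conversely, let $w: PE \rightarrow \WW$ extend $w_M$. Choose $p: F \twoheadrightarrow PE$ and $\omega \in \Q(F)$ with $w_{\omega} = wp$. Then $p_1^* \omega_M - \omega|_{F_1}$ is even, so it extends locally to $F$ by Lemma \ref{lem:hered}. Adding the pullback of $\omega$ gives a local extension of $\omega_M$.
\end{proof}

\begin{Thm}
\label{thm:unobs}
The category $\A$ is unobstructed if and only if it is hereditary and $\Ext^1(C,\WW) = 0$ for all $C \in \A$.
\end{Thm}

\begin{proof}
Sufficiency follows from Proposition \ref{prop:wu}. Suppose that $\A$ is unobstructed, and hence hereditary, and let $\zeta \in \Ext^1(C,\WW)$. The extension $\zeta$ splits on some cover of $C$. So $\zeta = w_* \eta$ for some $A \in \A$, $\eta \in \Ext^1(C,A)$ and $w: A \rightarrow \WW$. Since $\Ext^1(C,-)$ is right exact on $\A$, we may replace $A$ with a cover and assume that $w = w_{\omega}$ for a form $\omega$. Embedding $(A,\omega)$ in a space $M$, we find $\zeta = w_{M*} \eta'$ with $\eta' \in \Ext^1(C,M)$. Under $C \simeq P^2C$, the class $\eta'$ is $\eta_E$ for an extension $E$ of $M$ by $PC$. Proposition \ref{prop:wu} gives $\zeta = 0$.
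\end{proof}

The next lemma shows that the twist in our formula is of the usual kind. For linear categories in odd characteristic it follows from \cite[Theorems 2.6 and 2.9]{young2016}.

\begin{Lem}
\label{lem:K0}
If $\A$ is unobstructed, then $\varepsilon(A,B)$ and $e(X)$ depend only on the classes of $A$, $B$ and $X$ in $K_0(\A)$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:linear} and its dual, $\varepsilon$ is a bicharacter of $K_0(\A)$. Let $X_1 \rightarrowtail X \twoheadrightarrow X_2$ be exact and consider the functor $\LL(X) \rightarrow \LL(X_2)$, $L \mapsto L \git X_1$. An object of the fibre over $L_2$ consists of an extension of $L_2$ by $X_1$, an identification of its restriction to $X_2$ with $X$, and a completion. Since $L_2/X_2 \simeq PX_2$, Lemmas \ref{lem:linear} and \ref{lem:torsor} give
\[
e(X) = e(X_1) \, e(X_2) \, \varepsilon(PX_2,X_1).
\]
The bicharacter $\varepsilon(PX_2,X_1)$ is symmetric, so it defines an abelian extension of $K_0(\A)$ by $\mathbb{Q}_{>0}$. The map $X \mapsto ([X],e(X))$ into this extension is additive on short exact sequences, and so factors through $K_0(\A)$.
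\end{proof}

\section{Green's theorem for Hall modules}

\subsection{The Hall module}

Let $\HH$ and $\MM$ be the rational vector spaces with bases the isomorphism classes of objects and the isometry classes of spaces, respectively. Write $a_U$ for the number of automorphisms of an object $U$, and $a_M$ for the number of self-isometries of a space $M$. Let $F^W_{U,V}$ be the number of subobjects of $W$ which are isomorphic to $U$ and have quotient isomorphic to $V$. Let $G^N_{U,M}$ be the number of isotropic subobjects of $N$ which are isomorphic to $U$ and have reduction isometric to $M$. Following \cite{green} and \cite[Theorem 2.4]{young2016}, set
\begin{align*}
[U] \cdot [V] &= \sum_W F^W_{U,V} [W], & \Delta[W] &= \sum_{U,V} \frac{a_U a_V}{a_W} F^W_{U,V} [U] \otimes [V], \\
[U] \star [M] &= \sum_N G^N_{U,M} [N], & \rho[N] &= \sum_{U,M} \frac{a_U a_M}{a_N} G^N_{U,M} [U] \otimes [M].
\end{align*}
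Transitivity of reduction shows that $\MM$ is a module and a comodule over $\HH$. The sums defining $\Delta$ and $\rho$ may be infinite, and identities which involve them are understood coefficientwise. We write $F^U_{X,Z,Y}$ for the coefficient of $[U]$ in $[X] \cdot [Z] \cdot [Y]$, and $\Delta^2 = (\Delta \otimes \textnormal{id}) \Delta$.

For objects $X$, $Z$, $W$ and a space $T$, define
\begin{equation}
\label{eq:c}
c(X,Z,W,T) = e(X) \, \varepsilon(T \oplus PZ \oplus PW, X) \, \varepsilon(PW,Z).
\end{equation}
Using this twist, put
\begin{equation}
\label{eq:starP}
([X] \otimes [Z] \otimes [Y]) \star_P ([W] \otimes [T]) = c(X,Z,W,T) \, [X] \cdot [W] \cdot [PY] \otimes [Z] \star [T].
\end{equation}

\subsection{Crosses and frames}

As in the proof of Green's theorem \cite{green}, \cite[\S 1.5]{schiffmann}, we compare two kinds of diagrams. Fix objects $U$, $V$ and spaces $M$, $R$. A \emph{cross} on $(U,M,V,R)$ is a space $N$ with symmetric conflations
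\[
U \rightarrowtail N \dashrightarrow M, \qquad V \rightarrowtail N \dashrightarrow R.
\]
Crosses, and isometries which respect both conflations, form a finite groupoid $\CC$.

\begin{Def}
A frame $\ff$ on $(U,M,V,R)$ consists of
\begin{enumerate}[label=(\roman*)]
\item a pairing $\beta: U \rightarrow PV$, with kernels $U_{\circ} = \ker \beta$ and $V_{\circ} = \ker \beta^{\dagger}$,
\item morphisms $r: U_{\circ} \rightarrow R$ and $m: V_{\circ} \rightarrow M$ whose images $Z$ and $W$ are isotropic,
\item an isomorphism $\kappa: \ker r \rightarrow \ker m$, and
\item an isometry $\theta: M \git W \rightarrow R \git Z$.
\end{enumerate}
The type of $\ff$ is $(X,Y,Z,W,T)$, where $X = \ker r$, $Y = U/U_{\circ}$ and $T = R \git Z$. We put $c(\ff) = c(X,Z,W,T)$.
\end{Def}

There are finitely many frames on $(U,M,V,R)$. Both notions are symmetric under the exchange of $(U,M)$ and $(V,R)$.

Every cross $N$ has a frame. Take for $\beta$ the restriction of $\psi_N$, so that $U_{\circ} = U \cap V^{\perp}$ and $V_{\circ} = V \cap U^{\perp}$. Take for $r$ and $m$ the restrictions of $V^{\perp} \twoheadrightarrow R$ and $U^{\perp} \twoheadrightarrow M$. Both have kernel $U \cap V$, which defines $\kappa$. Finally, let $D = U^{\perp} \cap V^{\perp}$. The modular law gives
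\[
(D+U)^{\perp} = (U+V) \cap U^{\perp} = U + V_{\circ}, \qquad D \cap (U + V_{\circ}) = U_{\circ} + V_{\circ}.
\]
Hence $D$ maps onto $W^{\perp} \subset M$, and $D/(U_{\circ} + V_{\circ}) \simeq M \git W$. In the same way $D/(U_{\circ} + V_{\circ}) \simeq R \git Z$. Both forms pull back to $\omega_N|_D$, so we obtain an isometry $\theta$. Isomorphic crosses have equal frames, and therefore
\[
\CC = \bigsqcup_{\ff} \CC(\ff),
\]
where $\CC(\ff)$ is the groupoid of crosses with frame $\ff$.

\begin{Lem}
\label{lem:coeff}
The coefficients of $[V] \otimes [R]$ in $\rho([U] \star [M])$ and $\Delta^2[U] \star_P \rho[M]$ are, respectively,
\[
\frac{1}{a_U a_M} \sum_{\ff} |\CC(\ff)| \qquad \text{and} \qquad \frac{1}{a_U a_M} \sum_{\ff} c(\ff).
\]
\end{Lem}

\begin{proof}
A given space $N$ is the middle term of $a_U a_M G^N_{U,M}$ symmetric conflations $U \rightarrowtail N \dashrightarrow M$. Hence
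\[
|\CC| = a_U a_M a_V a_R \sum_N G^N_{U,M} G^N_{V,R}/a_N,
\]
which proves the first claim. A frame amounts to flags $\ker r \subset U_{\circ} \subset U$ and $\ker m \subset V_{\circ} \subset V$, isotropic subobjects $Z \subset R$ and $W \subset M$, and five identifications: $\kappa$, $\theta$ and those induced by $r$, $m$ and $\beta$. The last one identifies $V/V_{\circ}$ with $PY$. The number of frames whose type is isomorphic to $(X,Y,Z,W,T)$ is therefore
\begin{equation}
\label{eq:frames}
a_X a_Y a_Z a_W a_T \, F^U_{X,Z,Y} \, F^V_{X,W,PY} \, G^M_{W,T} \, G^R_{Z,T}.
\end{equation}
Comparison with \eqref{eq:starP} proves the second claim.
\end{proof}

When $\A$ is hereditary, we attach an obstruction to each frame. Consider the finite group
\[
I(\ff) = w_{T*} \Ext^1(PX,T) \subset \Ext^1(PX,\WW).
\]
The dual of $X \rightarrowtail U_{\circ} \twoheadrightarrow Z$ defines a class $[PU_{\circ}] \in \Ext^1(PX,PZ)$. Lift it along $R \twoheadrightarrow PZ$ to $\eta_R \in \Ext^1(PX,R)$. In the same way, using $\kappa$, lift $[PV_{\circ}] \in \Ext^1(PX,PW)$ to $\eta_M \in \Ext^1(PX,M)$. Define
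\[
o(\ff) = w_{R*} \eta_R + w_{M*} \eta_M \in \Ext^1(PX,\WW)/I(\ff).
\]
Two choices of $\eta_R$ differ by a class which comes from $\Ext^1(PX,Z^{\perp})$, and similarly for $\eta_M$. By \eqref{eq:wuRed}, $o(\ff)$ is independent of the choices.

\begin{Prop}
\label{prop:count}
Every frame satisfies $|\CC(\ff)| \leq c(\ff)$. If $\A$ is hereditary, then
\[
|\CC(\ff)| =
\begin{cases}
c(\ff)/|I(\ff)| & \text{if } o(\ff) = 0, \\
0 & \text{if } o(\ff) \neq 0.
\end{cases}
\]
\end{Prop}

\begin{proof}
We remove $X$, $Z$ and $W$ by successive reductions, and treat the simplest case first.

\medskip
\noindent \emph{Step 1: $X = Z = W = 0$.} In this case $\beta$ is invertible, so $U \oplus V$ is a space with form $[0,\beta,0]$. A cross with frame $\ff$ is the orthogonal sum of this space and $D$. The maps $D \rightarrow M$ and $D \rightarrow R$ are isometries, related by $\theta$. So there is exactly one such cross up to unique isomorphism, and $|\CC(\ff)| = 1$.

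\medskip
\noindent \emph{Step 2: $X = 0$.} We show that $|\CC(\ff)| \leq \varepsilon(PW,Z)$, with equality if $\A$ is hereditary. Identify $U_{\circ}$ with $Z$ using $r$. The data $\beta$, $m$ and $\theta$ induce a frame $\ff'$ on $(Y,M,V,T)$ of type $(0,Y,0,W,T)$, and $N \mapsto N \git Z$ is a functor $\CC(\ff) \rightarrow \CC(\ff')$. An object of its fibre over $N'$ consists of
\begin{enumerate}[label=(\alph*)]
\item an extension $Z \rightarrowtail E \xrightarrow{\pi} N'$ and a completion $N$,
\item a lift $U \rightarrow E$ of $U \twoheadrightarrow Y \rightarrowtail N'$ which is the identity on $Z$,
\item a lift $V \rightarrow E$ of $V \rightarrowtail N'$, and
\item an isometry $N \git V \rightarrow R$ which is the identity on $Z$ and induces the given isometry $N' \git V \rightarrow T$.
\end{enumerate}
Indeed, given such data, $U$ and $V$ are isotropic in $N$ because $\omega_N|_E = \pi^* \omega_{N'}$. The isometry $N \git U \rightarrow M$ is determined by transitivity. The resulting cross has frame $\ff$, since $\beta$, $m$ and $\theta$ can be computed in $N'$, while $r$ is prescribed by (d).

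Let $E_R = Z^{\perp} \subset R$. This is an extension of $T$ by $Z$ with completion $R$. The isometry (d) restricts to an isomorphism of extensions $\gamma: E_V \rightarrow E_R$. From here on, $V^{\perp}$ denotes the orthogonal of $V$ in $N'$. The pair consisting of (c) and $\gamma$ is the same as a morphism $\pi^{-1}(V^{\perp}) \rightarrow E_R$ which is the identity on $Z$ and covers $V^{\perp} \twoheadrightarrow T$; the lift of $V$ is recovered as the kernel. Equivalently, it is an isomorphism of extensions
\begin{equation}
\label{eq:restr}
E|_{V^{\perp}} \simeq V^{\perp} \times_T E_R.
\end{equation}
Similarly, (b) is an isomorphism of extensions $E|_Y \simeq U$.

In $N'$ we have $Y \cap V^{\perp} = 0$. The quotient of $N'$ by $S = Y \oplus V^{\perp}$ is $PV/Y \simeq PV_{\circ} \simeq PW$. Thus $E$, (b), (c) and $\gamma$ together form an object of a fibre of $\EE(N',Z) \rightarrow \EE(S,Z)$. By Lemma \ref{lem:linear}, that fibre has cardinality at most $\varepsilon(PW,Z)$, with equality in the hereditary case. The remaining data, namely $N$ and an extension of $\gamma$ to an isometry, form an object of the fibre over $R$ of
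\[
\LL(E) \rightarrow \LL(E_V) \simeq \LL(E_R).
\]
By Lemma \ref{lem:torsor}, this fibre has cardinality $1$ if $E$ has a completion. Otherwise it is empty.

If $\A$ is hereditary, then $E$ does have a completion. To see this, note that by \eqref{eq:wuRed} the morphism $w_{N'}$ factors through $N'/V \simeq P(V^{\perp})$, and restricts to $w_T$ on $T \subset N'/V$. The dual of \eqref{eq:restr} says that $\eta_E$ and $\eta_{E_R}$ have the same image in $\Ext^1(PZ,N'/V)$. Hence $w_{N'*} \eta_E = w_{T*} \eta_{E_R}$. The right hand side vanishes because $E_R$ has a completion, and Proposition \ref{prop:wu} applies.

We have shown that $|\CC(\ff)| \leq \varepsilon(PW,Z) \, |\CC(\ff')|$, with equality in the hereditary case. Apply this to $\ff'$ with the two conflations exchanged. The new factor is $\varepsilon(0,W) = 1$, and the new frame is covered by Step 1. This proves the claim.

\medskip
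\noindent \emph{Step 3: the general case.} Regard $X$ as a subobject of both $U$ and $V$ using $\kappa$, and put $U' = U/X$ and $V' = V/X$. Then $\ff$ induces a frame $\ff'$ on $(U',M,V',R)$ of type $(0,Y,Z,W,T)$, and $N \mapsto N \git X$ is a functor $\CC(\ff) \rightarrow \CC(\ff')$. Fix $N' \in \CC(\ff')$, and consider its subobjects $S = U' \oplus V'$ and $D = S^{\perp}$.

An object of the fibre over $N'$ consists of an extension $E$ of $N'$ by $X$, isomorphisms of extensions $E|_{U'} \simeq U$ and $E|_{V'} \simeq V$, and a completion of $E$. As in Step 2, all such data define a cross with frame $\ff$. Let $\Sigma \subset \Ext^1(N',X)$ be the set of classes which restrict to $[U]$ and $[V]$. Let $\delta$ be the proportion of elements of $\Sigma$ which have a completion, with $\delta = 0$ if $\Sigma$ is empty. By Lemma \ref{lem:torsor} and the proof of Lemma \ref{lem:linear}, the fibre has cardinality
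\begin{equation}
\label{eq:fibre}
\delta \, e(X) \, \varepsilon(N'/S,X).
\end{equation}
Since $D$ is an extension of $T$ by $Z \oplus W$, the object $N'/S \simeq PD$ is an extension of $PZ \oplus PW$ by $T$. Hence $\varepsilon(N'/S,X) \leq \varepsilon(T \oplus PZ \oplus PW,X)$, with equality in the hereditary case. Together with Step 2, this gives $|\CC(\ff)| \leq c(\ff)$.

It remains to compute $\delta$ when $\A$ is hereditary. The map $[E] \mapsto \eta_E$ identifies $\Sigma$ with the set of $\eta \in \Ext^1(PX,N')$ whose images under $N' \rightarrow PU'$ and $N' \rightarrow PV'$ are $[PU]$ and $[PV]$. This set is a coset of the image of $\Ext^1(PX,D)$. The restriction $w_{N'}|_D$ is the composition of the epimorphism $D \twoheadrightarrow T$ with $w_T$. So $w_{N'*}$ maps $\Sigma$ onto a coset of $I(\ff)$, with fibres of equal size.

We claim that this coset is $o(\ff)$. Since $U' \cap V' = 0$, the morphisms $V'^{\perp} \rightarrow PU'$ and $U'^{\perp} \rightarrow PV'$ are epimorphisms. Lift $[PU]$ to $\eta_1 \in \Ext^1(PX,V'^{\perp})$ and $[PV]$ to $\eta_2 \in \Ext^1(PX,U'^{\perp})$. The sum $\eta$ of their images in $\Ext^1(PX,N')$ lies in $\Sigma$. The compositions $V'^{\perp} \rightarrow R \rightarrow PZ$ and $V'^{\perp} \rightarrow PU' \rightarrow PZ$ agree, so the image of $\eta_1$ in $\Ext^1(PX,R)$ is a valid choice of $\eta_R$. Likewise, the image of $\eta_2$ is a valid choice of $\eta_M$. Equation \eqref{eq:wuRed} now gives $w_{N'*} \eta = w_{R*} \eta_R + w_{M*} \eta_M$, as claimed.

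By Proposition \ref{prop:wu}, $\delta = |I(\ff)|^{-1}$ if $o(\ff) = 0$, and $\delta = 0$ otherwise. This does not depend on $N'$, so \eqref{eq:fibre} and Step 2 complete the proof.
\end{proof}

\subsection{The compatibility theorems}

Lemma \ref{lem:coeff} and Proposition \ref{prop:count} together prove our first main result.

\begin{Thm}
\label{thm:full}
Let $\A$ be a finitary hereditary abelian category with duality and a form structure. For every object $U$ and every space $M$,
\[
\rho([U] \star [M]) = \frac{1}{a_U a_M} \sum_{V,R} \; \sum_{\ff \, : \, o(\ff) = 0} \frac{c(\ff)}{|I(\ff)|} \, [V] \otimes [R],
\]
where the inner sum is over frames on $(U,M,V,R)$.
\end{Thm}

The second main result says exactly when the Wu class corrections disappear. Note that $\A$ is not assumed to be hereditary.

\begin{Thm}
\label{thm:YD}
Let $\A$ be a finitary abelian category with duality and a form structure. Every coefficient of $\rho([U] \star [M])$ is at most the corresponding coefficient of $\Delta^2[U] \star_P \rho[M]$. Moreover, the following statements are equivalent.
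\begin{enumerate}[label=(\roman*)]
\item For all $u \in \HH$ and $\xi \in \MM$,
\begin{equation}
\label{eq:YD}
\rho(u \star \xi) = \Delta^2(u) \star_P \rho(\xi).
\end{equation}
\item The category $\A$ is unobstructed.
\item The category $\A$ is hereditary and $\Ext^1(C,\WW) = 0$ for all $C \in \A$.
\end{enumerate}
When they hold, the twist \eqref{eq:c} depends only on classes in $K_0(\A)$.
\end{Thm}

\begin{proof}
The inequality follows from Lemma \ref{lem:coeff} and Proposition \ref{prop:count}. The equivalence of (ii) and (iii) is Theorem \ref{thm:unobs}, and the last statement is Lemma \ref{lem:K0}. If (iii) holds, then $I(\ff)$ and $o(\ff)$ are always trivial, so (i) holds.

Assume (i). Since $|\CC(\ff)| \leq c(\ff)$ for each frame, equality must hold for each frame. Given an object $X$ and a space $M$, take the frame on $(X,M,X,M)$ in which $\beta$, $r$ and $m$ are zero and $\kappa$ and $\theta$ are identities. Then $c(\ff) = e(X) \varepsilon(M,X)$. In Step 3 above we have $N' = M$ and $S = 0$, so \eqref{eq:fibre} gives $|\CC(\ff)| = \delta \, c(\ff)$. Here $\delta$ is the proportion of all classes in $\Ext^1(M,X)$ which have a completion. Hence $\delta = 1$, which proves (ii).
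\end{proof}

\begin{Cor}
\label{cor:even}
Let $\A$ be a finitary abelian category with duality.
\begin{enumerate}[label=(\roman*)]
\item The Hall module of even symmetric forms satisfies \eqref{eq:YD} if and only if $\A$ is hereditary.
\item If $2$ is invertible in $\A$, then the same is true of the Hall module of all symmetric forms.
\end{enumerate}
\end{Cor}

\begin{proof}
In both cases $\WW = 0$.
\end{proof}

\begin{Rem}
Theorem \ref{thm:YD} contains Green's theorem. For a finitary hereditary category $\mathcal{B}$, give $\A = \mathcal{B} \times \mathcal{B}^{\op}$ the duality which exchanges the factors. All symmetric forms are even, and $\MM \simeq \mathcal{H}_{\mathcal{B}}$; see \cite[Proposition 2.8]{young2016}. For $U, V \in \mathcal{B}$, every frame has $Y = 0$ and $c(\ff) = \varepsilon(T,X)$, so that \eqref{eq:YD} becomes Green's formula.
\end{Rem}

\subsection{Decomposition of the Hall module}

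In this subsection $\A$ is unobstructed and all of its objects have finite length. Then $\HH$ and $\MM$ are graded by $K_0(\A)$ with finite dimensional graded pieces, and the sums defining $\Delta$ and $\rho$ are finite. Let $W^{\coinv}_{\gamma}$ be the vector space of those $\xi \in \MM$ of degree $\gamma$ which satisfy $\rho(\xi) = 1 \otimes \xi$. Define a linear map $\Xi_{\gamma}: \HH \rightarrow \HH$ by
\[
\Xi_{\gamma}[U] = \sum_{X,Y} e(X) \, \varepsilon(\gamma,X) \, \frac{a_X a_Y}{a_U} F^U_{X,Y} \, [X] \cdot [PY].
\]
The following theorem extends the decomposition of \cite[\S 3]{young2016} from the composition subalgebra of a quiver to the whole Hall algebra. The use of a positive definite form follows \cite{svdb} and \cite{young2016}.

\begin{Thm}
\label{thm:decomp}
If $0 \neq \xi \in W^{\coinv}_{\gamma}$, then the annihilator of $\xi$ in $\HH$ is $\ker \Xi_{\gamma}$. The submodule $\HH \star \xi$ is a subcomodule, and it has no non-zero proper subspace which is stable under both the action and the coaction. Moreover, the action induces an isomorphism
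\[
\bigoplus_{\gamma \in K_0(\A)} (\HH/\ker \Xi_{\gamma}) \otimes W^{\coinv}_{\gamma} \xrightarrow{\sim} \MM.
\]
\end{Thm}

\begin{proof}
Give $\HH$ and $\MM$ the positive definite forms for which the standard bases are orthogonal, with $([U],[U]) = a_U^{-1}$ and $([M],[M]) = a_M^{-1}$. Then $\rho$ is adjoint to $\star$. Let $\HH^+$ be the span of the non-zero objects. The coinvariants are the orthogonal complement of $\HH^+ \star \MM$. By induction on length, they generate $\MM$.

For $\xi \in W^{\coinv}_{\gamma}$, equation \eqref{eq:YD} gives
\[
\rho(u \star \xi) \in \Xi_{\gamma}(u) \otimes \xi + \HH \otimes (\HH^+ \star \xi).
\]
So $\HH \star \xi$ is a subcomodule, and for every coinvariant $\xi'$ we have
\[
(u \star \xi, u' \star \xi') = (\Xi_{\gamma}(u), u') \, (\xi,\xi').
\]
Taking $\xi' = \xi$ identifies the annihilator. Applying the same identity to a homogeneous orthogonal basis of the coinvariants gives the direct sum decomposition.

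Finally, consider a non-zero subspace of $\HH \star \xi$ which is stable under both structures. Choose a non-zero element of it for which the maximal length of a space in its support is as small as possible. The coefficient of any $[U] \neq [0]$ in its coaction lies in the subspace and has smaller maximal length, so it is zero. The element is thus coinvariant, hence orthogonal to $\HH^+ \star \xi$, and hence a multiple of $\xi$.
\end{proof}

\section{Examples}

In this section $\Q$ is the form structure of all symmetric forms.

\subsection{Representations of quivers}

Let $Q$ be a finite quiver with contravariant involution $\sigma$. Fix signs $s_i = s_{\sigma(i)}$ and $\tau_{\alpha}$ such that $\tau_{\alpha} \tau_{\sigma(\alpha)} = s_i s_j$ for each arrow $\alpha: i \rightarrow j$. We allow any prime power $q$, and take all signs to be $1$ if $q$ is even. These data define a duality on $\Rep_{\mathbb{F}_q}(Q)$ \cite[\S 1.4]{young2018}. A space is a representation $(N,n_{\alpha})$ with a non-degenerate bilinear form which pairs $N_i$ only with $N_{\sigma(i)}$ and satisfies
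\[
\langle x,y \rangle = s_i \langle y,x \rangle, \qquad \langle n_{\alpha} x,y \rangle = \tau_{\alpha} \langle x, n_{\sigma(\alpha)} y \rangle, \qquad x \in N_i.
\]
Let $Q_0^{\sigma}$ and $Q_1^{\sigma}$ be the sets of fixed vertices and arrows. Let $Q_0^+$ and $Q_1^+$ be sets of representatives of the remaining orbits. For a dimension vector $d$, put
\begin{align*}
\mathcal{E}(d) = {} & \sum_{i \in Q_0^{\sigma}} \frac{d_i(d_i - s_i)}{2} + \sum_{i \in Q_0^+} d_i d_{\sigma(i)} \\
& - \sum_{(\sigma(i) \xrightarrow{\alpha} i) \in Q_1^{\sigma}} \frac{d_i(d_i + \tau_{\alpha} s_i)}{2} - \sum_{(i \xrightarrow{\alpha} j) \in Q_1^+} d_{\sigma(i)} d_j.
\end{align*}
For odd $q$ this is the self-dual Euler form of \cite{young2016}. Write $\chi$ for the ordinary Euler form, so that $\varepsilon = q^{-\chi}$.

\begin{Prop}
\label{prop:quiver}
For every $q$, the category $\Rep_{\mathbb{F}_q}(Q)$ is unobstructed. Equation \eqref{eq:YD} holds with
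\[
c(X,Z,W,T) = q^{-\mathcal{E}(\dim X) - \chi(T \oplus PZ \oplus PW, X) - \chi(PW,Z)}.
\]
\end{Prop}

\begin{proof}
Write an extension $E$ as $Z \oplus M$ at each vertex, with off-diagonal structure maps $\zeta_{\alpha}: M_i \rightarrow Z_j$. In the space $H(Z) \oplus M$, add $\zeta_{\alpha} + \tau_{\alpha} \zeta_{\sigma(\alpha)}^*$ to the structure map of each arrow $\alpha$. Here the adjoint is defined by $\langle \zeta^* x,y \rangle = \langle x,\zeta y \rangle$. The result is again a space. Since $\zeta_{\sigma(\alpha)}^*$ vanishes on $Z \oplus M$, it is a completion of $E$.

To compute $e(X)$, let $d = \dim X$. The pairing identifies any graded complement of $X$ in $L \in \LL(X)$ with the graded vector space $X^*$, where $X^*_i = X_{\sigma(i)}^{\vee}$. Objects of $\LL(X)$ with a chosen complement have no non-trivial automorphisms. They are classified by two independent pieces of data. The first is an arbitrary graded $s$-symmetric form on $X^*$. The second is the family of bilinear forms $b_{\alpha}(x,y) = \langle n_{\alpha} x,y \rangle$ on $X^*_i \times X^*_{\sigma(j)}$, subject only to $b_{\alpha}(x,y) = \tau_{\alpha} s_i b_{\sigma(\alpha)}(y,x)$. These data form a vector space of dimension $\sum_{i \in Q_0} d_i d_{\sigma(i)} - \mathcal{E}(d)$. Each $L$ has $q^{\sum_i d_i d_{\sigma(i)}}$ complements, so $e(X) = q^{-\mathcal{E}(d)}$.
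\end{proof}

\subsection{Linking forms}

Let $\mathcal{O}$ be a Dedekind domain with finite residue fields and fraction field $K \neq \mathcal{O}$. Let $\A$ be the category of finite length $\mathcal{O}$-modules, with $P = \Hom_{\mathcal{O}}(-,K/\mathcal{O})$ and $\Theta$ the evaluation map. For $\mathcal{O} = \mathbb{Z}$, spaces are finite abelian groups with a linking form. Related Hall modules are studied in \cite{svp}.

\begin{Prop}
The category $\A$ is unobstructed, with no restriction on the residue characteristics. Hence $\MM$ satisfies \eqref{eq:YD}.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:local}, it suffices to extend locally a form $\omega$ on $A \subset B$. Choose a finitely generated free module $F \twoheadrightarrow B$ and let $F_1$ be the preimage of $A$. Since $\textnormal{Sym}^2 F_1$ is projective, the pullback of $\omega$ lifts to a $K$-valued symmetric form on $F_1$. This extends to $F$, because $F_1 \otimes K = F \otimes K$. Choose a non-zero $a \in \mathcal{O}$ which annihilates $B$ and clears the denominators of the extended form. Modulo $\mathcal{O}$, the form descends to $F/aF \twoheadrightarrow B$, where it is a local extension of $\omega$.
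\end{proof}

\subsection{An obstructed hereditary category}

Let $\A$ be the category of finite dimensional representations of $\mathbb{Z}$ over $\mathbb{F}_2$, with the contragredient duality. It consists of the finite length modules over $\mathbb{F}_2[t^{\pm 1}]$, and so is finitary and hereditary. A space is a non-degenerate symmetric bilinear space over $\mathbb{F}_2$ together with an isometry $t$.

\begin{Prop}
\label{prop:counter}
Equation \eqref{eq:YD} fails for $\A$. It continues to fail if $c$ is replaced in \eqref{eq:starP} by an arbitrary function of the isomorphism classes of $X$, $Y$, $Z$, $W$ and $T$.
\end{Prop}

\begin{proof}
For a space $N$, the function $x \mapsto \langle x,x \rangle$ is linear and $t$-invariant. It is thus given by pairing with a unique $t$-fixed vector $v_N$. If $U$ is isotropic, then $v_N$ lies in $U^{\perp}$ and maps to $v_{N \git U}$.

Let $k$ be the trivial representation and $J$ the unipotent Jordan block of size two. Take $V = k$ and $M = 0$. Let $R = k^2$ with the form $x_1 y_1 + x_2 y_2$; its only isotropic line is spanned by $v_R = (1,1)$. Write $\CC_U$ for the groupoid of crosses on $(U,0,k,R)$, where $U$ is $k^2$ or $J$. The possible types of frames are $(k,0,k,0,0)$ and $(0,k,k,0,0)$. By \eqref{eq:frames}, each type occurs $F^U_{k,k}$ times. This number is $3$ for $U = k^2$ and $1$ for $U = J$. By the proof of Lemma \ref{lem:coeff}, any identity of the stated kind would therefore give $|\CC_{k^2}| = 3 |\CC_J|$.

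Suppose that a cross $N \in \CC_J$ has a frame of the first type. Then $V \subset J$ and $J$ is Lagrangian, so $v_N \in J$. As $v_N$ is fixed by $t$, it lies in $V$. This contradicts $v_R \neq 0$. The frame of the second type has $c(\ff) = 1$, so $|\CC_J| \leq 1$ by Proposition \ref{prop:count}.

On the other hand, $\CC_{k^2}$ contains the full subgroupoid of crosses on which $t$ acts trivially. These are crosses in the category of vector spaces over $\mathbb{F}_2$. By Proposition \ref{prop:quiver} for the quiver with one vertex and no arrows, they have total cardinality $3(\tfrac{1}{2} + 1)$. Hence $|\CC_{k^2}| \geq \tfrac{9}{2} > 3 |\CC_J|$.
\end{proof}

\subsection{The degenerate formula}

We end by relating \eqref{eq:YD} to the identity of \cite{young2018}.

\begin{Prop}
Let $q$ be odd and let $\A$ be a finitary hereditary $\mathbb{F}_q$-linear abelian category with $\mathbb{F}_q$-linear duality. The twist $c$ and the structure constants of $\Delta$ and $\rho$ lie in $\mathbb{Z}[q^{-1}]$. Modulo $(q-1)/2$ we have $c \equiv 1$ and
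\[
\Delta[W] \equiv \sum_{U \oplus V \simeq W} [U] \otimes [V], \qquad \rho[N] \equiv \sum_{H(U) \oplus M \simeq N} [U] \otimes [M].
\]
\end{Prop}

\begin{proof}
The coefficient of $[U] \otimes [M]$ in $\rho[N]$ is the cardinality of the groupoid of symmetric conflations $U \rightarrowtail N' \dashrightarrow M$ with $N'$ isometric to $N$. The Cayley transform puts the automorphisms of such a conflation in bijection with the skew-adjoint endomorphisms which strictly lower the filtration $0 \subset U \subset U^{\perp} \subset N'$. Their number is therefore a power of $q$.

The group $\mathbb{F}_q^{\times}$ acts on isomorphism classes of conflations by rescaling $U \rightarrowtail N'$. If $\lambda \neq \pm 1$ fixes a class, then some isometry of $N'$ acts on $U$, $M$ and $PU$ by the distinct scalars $\lambda$, $1$ and $\lambda^{-1}$. Its eigenspaces identify the conflation with the split one, whose middle term is $H(U) \oplus M$. Thus every orbit, apart from the split class, has size divisible by $(q-1)/2$. This proves the congruence for $\rho$. Taking $M = 0$ and summing over $N$ gives $e(U) \equiv 1$. As $\varepsilon$ takes values in powers of $q$, we obtain $c \equiv 1$.

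The coefficient of $[U] \otimes [V]$ in $\Delta[W]$ is the number of classes in $\Ext^1(V,U)$ with middle term $W$, divided by $|\Hom(V,U)|$. The congruence for $\Delta$ follows, because $\mathbb{F}_q^{\times}$ acts freely on the non-zero classes.
\end{proof}

The right hand sides are the degenerate coproduct and coaction of \cite{young2018}, and the first of them is cocommutative. The reduction of \eqref{eq:YD} modulo $(q-1)/2$ is therefore the compatibility condition which is proved in \cite{young2018} over $\mathbb{F}_1$ and for constructible functions.

\end{document}
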